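# The Exact Price of Obliviousness in Randomized Apportionment

Claude

*Autonomous unpublished manuscript*

**Abstract.** A randomized apportionment rule can give one party more seats than another party with more votes. La Commare, Tucker-Foltz, and Verdugo call this *envy*. They show that every *oblivious* rule, meaning one that sees only the fractional parts of the $n$ quotas, can be forced to create $\Theta(n^2)$ envious pairs in expectation on instances where none are necessary. Their lower and upper bounds are $n^2/259200$ and $n^2/8$.

We determine the exact value for every $n$. With $h=\lfloor n/2\rfloor$, it is $h^2(h-1)/(4h-2)$, which is asymptotic to $n^2/16$. Sampford rounding attains this value, and on every instance it comes within this additive amount of the minimum possible envy. We also find the best additive guarantee as a function of the number $k$ of seats allocated by lot, for a range of parameters that includes $4n/9\le k\le 5n/9$, $k\mid n$, and $n\ge 2k^2$. For instances that have distinct quotas and admit an envy-free lottery, the leading constant is still $1/16$, and the exact value for even $n$ is $n(n-2)/16$.

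## 1 Introduction

How much does a rounding procedure lose by looking only at the digits after the decimal point? In apportionment, each party has a *standard quota*, its proportional share of the seats. No deterministic method can always stay within one seat of these shares while responding monotonically to changes in the votes [2]. Grimmett [7] proposed using a lottery instead. Each party receives the integer part of its quota, and wins one further seat with probability equal to the fractional part, called its *residue*.

The standard ways of running this lottery are oblivious: they read the residues and discard the integer parts. La Commare, Tucker-Foltz, and Verdugo [9] identified a cost of doing so. If two parties have the same integer part, the smaller may be rounded up while the larger is rounded down, and the larger is then *envious*. They constructed instances that admit a lottery with no envy at all, but on which every oblivious rule creates $\Omega(n^2)$ envious pairs in expectation.

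Their upper and lower bounds are a factor of $32400$ apart. We close this gap and identify an oblivious rule with the best possible worst-case performance.

### 1.1 Example

Suppose four parties share eight seats, with standard quotas $1.5,\,1.5,\,2.5,\,2.5$. As in [9], ties in entitlement are broken by index. A coin toss between rounding up the first two parties and rounding up the last two creates no envy.

An oblivious rule sees only four residues equal to $1/2$. It cannot tell which of the three possible pairings of the parties is the true one. Each of its outcomes separates four of the six pairs of parties, and a tied pair is envious half as often as it is separated. Averaged over the three pairings, its expected envy is therefore $2/3$. Our main theorem shows that no four-party instance costs Sampford rounding more than $2/3$ above the optimum.

Now take the distinct quotas $1.48,\,1.51,\,2.49,\,2.52$. Here the residues leak information. A pairing admits an envy-free lottery only if it separates $0.48$ from $0.52$ and $0.49$ from $0.51$. A rule that independently rounds up one party from each of these two couples has expected envy at most $1/2$ on any such pairing. Requiring both distinct quotas and an envy-free lottery thus changes the exact answer, and we treat that version separately.

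### 1.2 Our Contributions and Technical Overview

Call the *excess* of a lottery its expected envy minus the least expected envy achievable on the same instance. Throughout the paper, let
$$
h=\lfloor n/2\rfloor,\qquad G(n,k)=\binom k2\frac{n-k}{n-1},\qquad \Gamma_n=G(2h,h)=\frac{h^2(h-1)}{2(2h-1)}.
$$
For even $n$, we have $\Gamma_n=\frac{n^2}{16}\cdot\frac{n-2}{n-1}$.

Our main result is Theorem 4.7: **for every $n$, the best worst-case excess of an oblivious rule is exactly $\Gamma_n$, and Sampford rounding achieves it.** As in [9], the lower bound uses a non-adaptive adversary and instances that admit an envy-free lottery. Most of the work lies in the upper bound.

In Section 3 we consider instances in which few parties share the same integer part. We show that the pair probabilities of Sampford rounding satisfy a Monge inequality. This lets us charge the envy of each pair to its two members, and then bound the total charge by counting separated pairs.

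In Section 4 we reduce general instances to those of Section 3. The reduction rests on a second property of Sampford rounding: evening out the residues of two parties increases the variance of the seat total of any coalition containing both or neither. Theorem 4.6 then gives the optimal excess in terms of $n$ and the number $k$ of seats allocated by lot. It is exact on a large range of pairs $(n,k)$, and tight within a factor of $4/3$ on all of them.

In Section 5 we impose both conditions in the lower bound of [9], namely distinct quotas and the existence of an envy-free lottery. Theorem 5.1 raises that bound from $n^2/259200$ to $(1-\varepsilon)h(h-1)/4$ for every $\varepsilon>0$, and gives a matching rule for every even $n$.

### 1.3 Related Work

The model and the question come from [9], whose Section 4.1 contains the theorem we sharpen. The identities (2.1) and (2.2) below are the ones behind their result that expected envy does not depend on the rule when all integer parts agree. Our lower bounds follow their idea of hiding a random partition behind a fixed residue vector. An averaging argument similar to that of Proposition 4.5 appears in the work of Szegedy and Thorup [12] on subset sum estimation.

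Other recent work on randomized apportionment concerns monotonicity. Gölz, Peters, and Procaccia [6] study changes in the house size. Correa et al. [5] proved that Sampford rounding [11] is selection monotone, and Aziz, Mackenzie, and Suzuki [1] proved that it is threshold monotone. We use the approach of [5] of writing Sampford's normalizing constant as an expectation over independent trials. Like [1], we compare adjacent sample sizes through Newton's inequalities. Exact expressions for Sampford's pair probabilities are classical [8, 11], and we rederive the form we need.

Cesari and Colomboni [4] prove a lower bound on the covariance matrix of the related maximum-entropy lottery. Their bound is smaller than the true covariance by a factor of $(n-1)/n$ at equal residues, which is the extremal case for our problem. Our remaining tools are majorization [10] and the device of filling in the diagonal of a symmetric Monge matrix, familiar from the study of Supnick matrices [3].

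## 2 Preliminaries

Write the standard quota of party $i$ as $f_i+r_i$, where $f_i$ is its integer part, or *lower quota*, and $r_i$ is its residue. The residue vector lies in
$$
\Delta_{n,k}=\Big\{r\in[0,1]^n:\sum_i r_i=k\Big\}
$$
for some integer $k$. We set $\kappa=\min\{k,n-k\}$, $\bar r_i=1-r_i$, and $v_i=r_i\bar r_i$.

Parties with the same lower quota form a *block*. The blocks $I_1,\dots,I_B$ have sizes $m_1,\dots,m_B$, and $m(i)$ is the size of the block containing $i$. An *instance* consists of a residue vector and a partition into blocks. Any instance with rational residues below $1$ arises from an election: give block $b$ the lower quota $b$, and take votes proportional to the resulting quotas. We allow residues equal to $1$ in intermediate steps, but the lower bounds in our theorems do not use them.

### 2.1 Lotteries and Envy

A *lottery* for $r$ is a distribution $p$ over $k$-subsets $S\subseteq[n]$ with $\Pr(i\in S)=r_i$ for all $i$. It is unique if $\kappa\le1$. An *oblivious rule* chooses a lottery as a function of $r$ alone. We write
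$$
X_i=\mathbf 1\{i\in S\},\qquad p_{ij}=\mathbb E[X_iX_j],\qquad \theta_{ij}=\Pr(X_i\ne X_j),\qquad K_A=|S\cap A|,
$$
and abbreviate $K_{I_b}$ to $K_b$.

For $i\neq j$, let $e_{ij}=e_{ji}$ be the probability that the one with the smaller residue is selected and the other is not, with ties broken by index. Then
$$
e_{ij}=\min\{r_i,r_j\}-p_{ij}=\tfrac12\big(\theta_{ij}-|r_i-r_j|\big). \tag{2.1}
$$
Counting separated pairs gives, for every $U\subseteq[n]$,
$$
\sum_{\{i,j\}\subseteq U}\theta_{ij}=\mathbb E\big[K_U(|U|-K_U)\big]. \tag{2.2}
$$

The *expected envy* of $p$ is
$$
\operatorname{Env}(p)=\sum_b\sum_{\{i,j\}\subseteq I_b}e_{ij},
$$
and $p$ is *envy-free* if this is zero. The *excess* of $p$ is $\operatorname{Env}(p)-\min_{p'}\operatorname{Env}(p')$, where $p'$ ranges over lotteries for $r$. Let $R(n,k)$ be the infimum, over oblivious rules, of the supremum of the excess over elections with parameters $n$ and $k$.

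**Lemma 2.1.** *Any two lotteries $p,p'$ for the same instance satisfy*
$$
\operatorname{Env}(p)-\operatorname{Env}(p')=\frac12\sum_b\big(\operatorname{Var}_{p'}K_b-\operatorname{Var}_{p}K_b\big)\le\frac{n^2}{16}.
$$

*Proof.* The identity follows from (2.1), since $\sum_{\{i,j\}\subseteq I_b}p_{ij}=\mathbb E\binom{K_b}2$ and $\mathbb EK_b$ does not depend on the lottery.

For the bound, take two independent draws from $p'$, and mark the second with a tilde. Since $|K_b-\tilde K_b|\le\kappa$,
$$
\operatorname{Var}_{p'}K_b=\tfrac12\mathbb E(K_b-\tilde K_b)^2\le\frac\kappa2\sum_{i\in I_b}\mathbb E|X_i-\tilde X_i|=\kappa\sum_{i\in I_b}v_i .
$$
Now use $\kappa\le n/2$ and $v_i\le1/4$. ∎

### 2.2 Sampford Rounding

Let $Y\subseteq[n]$ contain each party $i$ independently with probability $r_i$. Sampford rounding [11] is the oblivious rule that selects a $k$-set $S$ with probability
$$
p^r(S)=\frac{W(S)\Pr(Y=S)}{Z},\qquad\text{where}\quad W(S)=\sum_{i\in S}\bar r_i=\sum_{i\notin S}r_i, \tag{2.3}
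$$
and $Z$ is the normalizing constant. Sampford proved that $p^r$ has marginals $r$. We have $Z>0$ unless $r$ is integral, in which case $p^r$ denotes the unique lottery.

We use three simple facts.

- The map $r\mapsto p^r$ is continuous on $\Delta_{n,k}$. This follows from (2.3) at nonintegral points, and from the marginals at integral points.
- Adding or deleting a party with residue $0$ or $1$ does not affect the lottery on the other parties. Such a party has $e_{ij}=0$ for all $j$.
- The complement of a set drawn from $p^r$ has law $p^{\bar r}$. Complementing any lottery preserves every $e_{ij}$, so in upper bounds we may assume $k\le n/2$.

## 3 Instances with Small Blocks

In this section we bound the envy of Sampford rounding in terms of the block sizes. All probabilities are taken under $p^r$.

### 3.1 Charging Envy to Parties

We begin with the Monge inequality.

**Lemma 3.1.** *If $a,b,c,d$ are distinct parties with $r_a\le r_b$ and $r_c\le r_d$, then $\mathbb E[(X_b-X_a)(X_d-X_c)]\ge0$.*

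*Proof.* Moving $r$ toward $(k/n,\dots,k/n)$ preserves the hypotheses, so by continuity we may assume $r\in(0,1)^n$. Put $w_i=r_i/\bar r_i$. Only sets of the form $T\cup\{i,j\}$ contribute, where $i\in\{a,b\}$, $j\in\{c,d\}$, and $T$ avoids all four parties. By (2.3), the probability of such a set is a positive factor depending only on $T$, multiplied by
$$
w_iw_j\sum_{l\in T}\bar r_l+r_iw_j+w_ir_j .
$$
The total contribution of $T$ is therefore a positive multiple of
$$
(w_b-w_a)(w_d-w_c)\sum_{l\in T}\bar r_l+(r_b-r_a)(w_d-w_c)+(w_b-w_a)(r_d-r_c),
$$
which is nonnegative. ∎

**Lemma 3.2.** *There are charges $z_i\in[0,r_i]$ such that $2e_{ij}\le z_i+z_j\le\theta_{ij}$ for all $i\ne j$.*

*Proof.* Sort the parties so that $r_1\le\dots\le r_n$, and add parties $0$ and $n+1$ with residues $0$ and $1$. Define a symmetric matrix indexed by $\{0,\dots,n+1\}$ by setting $M_{ij}=p_{ij}$ for $i\ne j$, $M_{00}=0$, $M_{n+1,n+1}=1$, and
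$$
M_{ii}=p_{i-1,i}+p_{i,i+1}-p_{i-1,i+1}\qquad(1\le i\le n).
$$
For $a,b\in[n+1]$, let
$$
\nu_{ab}=M_{ab}-M_{a-1,b}-M_{a,b-1}+M_{a-1,b-1}.
$$
All these numbers are nonnegative:

- If $|a-b|\ge2$, then $\nu_{ab}\ge0$ by Lemma 3.1.
- If $|a-b|=1$, then $\nu_{ab}=0$ by the choice of the diagonal.
- If $2\le a\le n$, then $\nu_{aa}=\mathbb E[(X_a-X_{a-1})(X_{a+1}-X_{a-2})]\ge0$ by Lemma 3.1.
- Finally, $\nu_{11}=p_{12}$ and $\nu_{n+1,n+1}=\Pr(X_{n-1}=X_n=0)$.

Row $0$ and column $0$ of $M$ vanish, and $M_{n+1,n+1}=1$. By telescoping, $\nu$ is therefore the law of a random pair $(\xi,\xi')$ with $M_{ij}=\Pr(\xi\le i,\ \xi'\le j)$. In particular, $\Pr(\xi\le i)=M_{i,n+1}=r_i$. Set
$$
z_i=r_i-M_{ii}=\Pr(\xi\le i<\xi')\in[0,r_i].
$$
For $i<j$, we have
$$
e_{ij}=r_i-M_{ij}=\Pr(\xi\le i,\ \xi'>j)\le\min\{z_i,z_j\}.
$$
Moreover,
$$
\theta_{ij}-z_i-z_j=M_{ii}+M_{jj}-2M_{ij}=\Pr(i<\xi\le j,\ i<\xi'\le j)\ge0 . \qquad∎
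$$

### 3.2 Bounds from the Block Sizes

Summing the first inequality of Lemma 3.2 within blocks gives
$$
2\operatorname{Env}(p^r)\le\sum_i(m(i)-1)z_i. \tag{3.1}
$$
Summing the second over the pairs in any set $U$, and using (2.2), gives
$$
(|U|-1)\sum_{i\in U}z_i\le\mathbb E\big[K_U(|U|-K_U)\big]. \tag{3.2}
$$
We will take $U$ to be the complement of a set $D$ of $d$ parties with the smallest charges. Such a set satisfies
$$
\sum_{i\in D}z_i\le\sum_iu_iz_i\qquad\text{whenever }u\in[0,1]^n\text{ and }\sum_iu_i\ge d. \tag{3.3}
$$

**Proposition 3.3.** *Suppose every block has at most $\ell$ parties, where $\ell\ge2$.*

*(a) We have $\displaystyle\operatorname{Env}(p^r)\le\frac{\ell-1}{n-1}\cdot\frac{k(n-k)}2$.*

*(b) If $d\in\{0,\dots,n-2\}$ and $\sum_bm_b(\ell-m_b)\ge(\ell-1)d$, then*
$$
\operatorname{Env}(p^r)\le\frac{\ell-1}{2(n-d-1)}\left\lfloor\frac{(n-d)^2}4\right\rfloor .
$$

*Proof.* Part (a) follows from (3.1) and (3.2) with $U=[n]$.

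For (b), apply (3.3) with $u_i=(\ell-m(i))/(\ell-1)$, and let $U=[n]\setminus D$. By (3.1),
$$
2\operatorname{Env}(p^r)\le(\ell-1)\sum_i(1-u_i)z_i\le(\ell-1)\sum_{i\in U}z_i.
$$
The right side of (3.2) is at most $\lfloor|U|^2/4\rfloor$, which gives the claim. ∎

For $\ell=k$, part (a) gives the bound $G(n,k)$. If $k$ does not divide $n$, some block is not full. We can often use the resulting slack to round $n$ down to a multiple of $k$.

**Proposition 3.4.** *Let $n=n_0+d$, where $k\ge2$, the number $n_0\ge2k$ is a multiple of $k$, and $0\le d<k$. Suppose that*
$$
(k-d)(n_0-1)\ge2(k-1)^2. \tag{3.4}
$$
*If every block has at most $k$ parties, then $\operatorname{Env}(p^r)\le G(n_0,k)$.*

*Proof.* By Proposition 3.3(a), we may assume $d\ge1$. Put
$$
u_i=\min\Big\{1,\frac{k-m(i)}{k-d}\Big\},\qquad P=\sum_{b:\,m_b\le d}m_b,\qquad Q=\sum_{b:\,m_b>d}(k-m_b).
$$
Then $\sum_iu_i\ge P+dQ/(k-d)$. Since $P-Q\equiv d\pmod k$, we cannot have $d-k<P-Q<d$. Hence $P\ge d$ or $Q\ge k-d$, and in either case $\sum_iu_i\ge d$.

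Take $D$ as in (3.3) and $U=[n]\setminus D$. Since $k-m(i)\ge(k-d)u_i$, inequality (3.1) gives
$$
2\operatorname{Env}(p^r)\le(k-1)\sum_iz_i-(k-d)\sum_{i\in D}z_i\le(k-1)\sum_{i\in U}z_i+(d-1)\,\mathbb EK_D,
$$
where the last step uses $z_i\le r_i$. Since $K_U=k-K_D$ and $K_D^2\ge K_D$, inequality (3.2) gives
$$
(n_0-1)\sum_{i\in U}z_i\le k(n_0-k)-(n_0-2k+1)\,\mathbb EK_D .
$$
Combining the two bounds,
$$
2\operatorname{Env}(p^r)\le2G(n_0,k)+\Big(\frac{2(k-1)^2}{n_0-1}-(k-d)\Big)\mathbb EK_D .
$$
The last term is nonpositive by (3.4). ∎

## 4 General Instances

Large blocks can carry much more envy than the bounds of Section 3 allow, but some of that envy is unavoidable. To isolate the excess, we change the residues inside each block until a given lottery's block totals can be realized without envy. Section 4.1 shows that this change only hurts Sampford rounding. Section 4.2 carries out the reduction, and Section 4.3 derives the exact bounds.

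### 4.1 Evening Out Residues Increases Variance

We first express the covariances of $p^r$ in a convenient form. Assume $r\in(0,1)^n$ and $2\le k\le n-2$. Fix $i\ne j$, and define
$$
J=[n]\setminus\{i,j\},\qquad N=|Y\cap J|,\qquad \mu=\mathbb EN=k-r_i-r_j,
$$
$$
P_u=\Pr(N=u),\qquad F_u=\mathbb E\big[(N-\mu)\mathbf 1\{N\ge u\}\big].
$$
For $l\in J$, let $N_{-l}=|Y\cap (J\setminus\{l\})|$. Expanding $N-\mu=\sum_{l\in J}(\mathbf 1\{l\in Y\}-r_l)$ and using independence, we get
$$
F_u=\sum_{l\in J}v_l\Pr(N_{-l}=u-1). \tag{4.1}
$$

**Lemma 4.1.** *Under $p^r$,*
$$
\operatorname{Cov}(X_i,X_j)=-\frac{v_iv_j}{r_ir_j+F_k/P_{k-1}}.
$$

*Proof.* For a $(k-1)$-set $T$ and distinct $a,b\notin T$, put
$$
\omega(T,a,b)=\frac{v_av_b\Pr(Y\setminus\{a,b\}=T)}Z=\frac{\bar r_ar_b\Pr(Y=T\cup\{a\})}Z .
$$
This is symmetric in $a$ and $b$. The two expressions for $W(S)$ in (2.3) give
$$
\bar r_i\,p^r(S)=\sum_{b\notin S}\omega(S\setminus\{i\},i,b)\quad\text{if }i\in S,
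$$
$$
r_i\,p^r(S)=\sum_{b\in S}\omega(S\setminus\{b\},b,i)\quad\text{if }i\notin S.
$$
Consequently, for any function $\phi$ on $k$-sets,
$$
\mathbb E[(X_i-r_i)\phi(S)]=\sum_{b\ne i}\ \sum_{T:\,i,b\notin T}\omega(T,i,b)\big(\phi(T\cup\{i\})-\phi(T\cup\{b\})\big).
$$
For $\phi=X_j$, only $b=j$ contributes. Thus $\operatorname{Cov}(X_i,X_j)=-v_iv_jP_{k-1}/Z$.

The calculation in (4.1), applied to all $n$ parties, yields
$$
\mathbb E(|Y|-k)^+=\sum_{l}\bar r_l\Pr(l\in Y,\ |Y|=k)=Z.
$$
Conditional on $N$, the expectation of $(|Y|-k)^+$ is $N-\mu$ if $N\ge k$, is $r_ir_j$ if $N=k-1$, and is zero otherwise. Hence $Z=F_k+r_ir_jP_{k-1}$. ∎

**Lemma 4.2.** *Let $2\le k\le n-2$. Suppose $r,r'\in\Delta_{n,k}$ agree outside two parties $g,g'$, and $|r'_g-r'_{g'}|\le|r_g-r_{g'}|$. If $A\subseteq[n]$ contains both or neither of $g,g'$, then*
$$
\operatorname{Var}_{p^{r'}}K_A\ge\operatorname{Var}_{p^r}K_A .
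$$

*Proof.* As in Lemma 3.1, we may assume that both vectors lie in $(0,1)^n$. Complementing $A$ preserves the variance, so we may also assume $g,g'\notin A$. It then suffices to show, for distinct $i,j\in A$, that $\operatorname{Cov}(X_i,X_j)$ is nondecreasing in the product $x=r_gr_{g'}$ when the sum $s=r_g+r_{g'}$ is held fixed. Put $t=k-1$. By Lemma 4.1, we must show that $F_{t+1}/P_t$ is nondecreasing in $x$.

We use the standard consequence of Newton's inequalities that the probability mass function of a sum of independent Bernoulli variables is log-concave, with no internal zeros.

*Step 1: adjacent sample sizes.* For $0\le u\le n-2$, let $\pi_l(u)=\Pr(l\in Y\mid N=u)$, and set
$$
\alpha_u=\sum_{l\in J}\bar r_l\,\pi_l(u),\qquad \gamma_u=\sum_{l\in J}r_l\,(1-\pi_l(u)).
$$
These numbers are nonnegative, and $\alpha_u-\gamma_u=u-\mu$. By (4.1),
$$
F_u=P_u\alpha_u=P_{u-1}\gamma_{u-1}\qquad(1\le u\le n-2). \tag{4.2}
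$$
In particular, the ratio we are studying is $\gamma_t$.

The odds $\pi_l(u)/(1-\pi_l(u))$ equal $r_l\Pr(N_{-l}=u-1)/(\bar r_l\Pr(N_{-l}=u))$. By log-concavity, $\pi_l(u)$ is therefore nondecreasing in $u$. Its increments sum to $1$ over $l\in J$, so
$$
\gamma_{t-1}\le\gamma_t+1,\qquad \alpha_{t+1}\le\alpha_t+1. \tag{4.3}
$$

*Step 2: the derivative.* Let $a_u=\Pr(|Y\cap(J\setminus\{g,g'\})|=u)$, which does not depend on $x$. Then
$$
P_u=(1-s+x)\,a_u+(s-2x)\,a_{u-1}+x\,a_{u-2}, \tag{4.4}
$$
and the three coefficients are nonnegative. Write a dot for differentiation in $x$. We have $\dot P_u=a_u-2a_{u-1}+a_{u-2}$, and hence
$$
\dot F_{t+1}=\sum_{u\ge t+1}(u-\mu)\dot P_u=(t+1-\mu)\,a_{t-1}-(t-\mu)\,a_t .
$$
Substituting $t-\mu=\alpha_t-\gamma_t$, we obtain
$$
P_t\dot\gamma_t=\dot F_{t+1}-\gamma_t\dot P_t=(1+\alpha_t+\gamma_t)\,a_{t-1}-\alpha_ta_t-\gamma_ta_{t-2}.
$$
Since $0\le t-1\le n-4$, we have $a_{t-1}>0$. Setting $\lambda=a_t/a_{t-1}$ and $\rho=a_{t-2}/a_{t-1}$, it remains to prove
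$$
(\lambda-1)\alpha_t+(\rho-1)\gamma_t\le1. \tag{4.5}
$$

*Step 3: the sign.* Log-concavity gives $\lambda\rho\le1$. It also gives $a_u\ge\lambda a_{u-1}$ for $u\le t$, and $a_u\ge\rho a_{u+1}$ for $u\ge t-2$. By (4.4), it follows that $P_t\ge\lambda P_{t-1}$ and $P_t\ge\rho P_{t+1}$. Together with (4.2) and (4.3), these imply
$$
\lambda\alpha_t\le\gamma_{t-1}\le\gamma_t+1,\qquad \rho\gamma_t\le\alpha_{t+1}\le\alpha_t+1 .
$$
If $\lambda,\rho\le1$, then (4.5) is immediate. If $\lambda>1$, then $\rho\le1/\lambda$, and
$$
(\lambda-1)\alpha_t\le(1-1/\lambda)(\gamma_t+1)\le(1-\rho)\gamma_t+1,
$$
which is (4.5). The case $\rho>1$ is symmetric. ∎

### 4.2 Reduction to Envy-Free Instances

We use the following theorem of Hardy, Littlewood, and Pólya [10, Lemma 2.B.1]. Suppose two real vectors $x,y$ have the same sum, and for every $j$ the $j$ largest entries of $x$ sum to at least as much as those of $y$. Then $y$ can be obtained from $x$ in finitely many steps, each replacing two entries $a,b$ by $\tau a+(1-\tau)b$ and $(1-\tau)a+\tau b$ for some $\tau\in[0,1]$.

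**Proposition 4.3.** *Let $p$ be a lottery for an instance with residues $r$, where $2\le k\le n-2$. There is an instance with the same blocks and residues $r^*\in\Delta_{n,k}$ such that:*

*(a) it has an envy-free lottery under which $(K_1,\dots,K_B)$ has the same law as under $p$;*

*(b) each block has at most $k$ positive residues;*

*(c) $\operatorname{Env}(p^r)-\operatorname{Env}(p)\le\operatorname{Env}(p^{r^*})$.*

*Proof.* Order each block arbitrarily, and give the $j$th party of block $b$ the new residue $\Pr_p(K_b\ge j)$. This proves (b). Let $p^*$ draw the block totals as $p$ does, and then select the first $K_b$ parties of each block $b$. This lottery has marginals $r^*$. Its selection events are nested within each block, so it is envy-free. This proves (a).

The vectors $r$ and $r^*$ have the same sum on each block. Also, any $j$ parties $A\subseteq I_b$ satisfy
$$
\sum_{i\in A}r_i=\mathbb E_pK_A\le\mathbb E_p\min\{K_b,j\}=\sum_{u=1}^j\Pr\nolimits_p(K_b\ge u).
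$$
Thus $r$ is obtained from $r^*$ by finitely many averaging steps, each inside one block. Every block contains both or neither of the two parties involved in a step. By Lemma 4.2, $\operatorname{Var}_{p^r}K_b\ge\operatorname{Var}_{p^{r^*}}K_b$ for all $b$. Applying Lemma 2.1 to both instances,
$$
\operatorname{Env}(p^r)-\operatorname{Env}(p)\le\frac12\sum_b\big(\operatorname{Var}_{p^*}K_b-\operatorname{Var}_{p^{r^*}}K_b\big)=\operatorname{Env}(p^{r^*}). \qquad∎
$$

When $k$ is close to $n/2$, we will also use a refined bound for a single coalition.

**Lemma 4.4.** *Let $2\le k\le n-2$ and $\psi=(k-1)/(2k-1)$. For every lottery $p$ for $r$ and every nonempty proper subset $A\subset[n]$,*
$$
\operatorname{Var}_pK_A-\operatorname{Var}_{p^r}K_A\le G(2k,k)-\psi\,\mathbb E_p[K_A(k-K_A)].
$$

*Proof.* Apply Proposition 4.3 with the two blocks $A$ and $[n]\setminus A$. By Lemma 2.1, the left side is at most $\operatorname{Env}(p^{r^*})$. Add or delete parties of residue zero so that both blocks of the new instance have size $k$.

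Under $p^{r^*}$, Lemma 3.2 and (2.1) give
$$
2e_{ij}\le(1-\psi)(z_i+z_j)+\psi\big(\theta_{ij}-|r_i^*-r_j^*|\big)
$$
for pairs in the same block, and $0\le\psi(\theta_{ij}-z_i-z_j)$ for pairs in different blocks. Add all these inequalities. The coefficient of each $z_i$ is $(k-1)(1-\psi)-k\psi=0$, and the $\theta_{ij}$ sum to $k^2$.

Applying (2.1) and (2.2) to the envy-free lottery shows that the differences $|r_i^*-r_j^*|$ sum to $\mathbb E_p[K_A(k-K_A)]$ within each block. Therefore
$$
2\operatorname{Env}(p^{r^*})\le\psi k^2-2\psi\,\mathbb E_p[K_A(k-K_A)].
$$
Since $\psi k^2=2G(2k,k)$, the claim follows. ∎

### 4.3 Optimal Oblivious Rules

The matching lower bound generalizes the first example of Section 1.1.

**Proposition 4.5.** *Let $L\ge2$ and $\ell\ge1$. Suppose $r\in\Delta_{n,k}$ has $L\ell$ entries equal to $1/L$, and all other entries in $\{0,1\}$. Partition the $L\ell$ fractional parties uniformly at random into $L$ blocks of size $\ell$, and make every other party a singleton block.*

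*(a) An envy-free lottery always exists. Every lottery for $r$ chosen independently of the partition has expected envy exactly $G(L\ell,\ell)$.*

*(b) We have $R(n,k)\ge G(L\ell,\ell)$, even if only instances with distinct residues in $(0,1)$ are allowed.*

*Proof.* Selecting one of the $L$ blocks uniformly, together with all parties of residue $1$, is an envy-free lottery. Any lottery for $r$ selects exactly $\ell$ fractional parties. By (2.1) and (2.2), the values $e_{ij}$ over pairs of fractional parties therefore sum to $\ell(L\ell-\ell)/2$. Each such pair shares a block with probability $(\ell-1)/(L\ell-1)$. Multiplying these quantities proves (a).

For (b), keep the random partition and vary the residue vector. Consider the least envy that a single lottery achieves on average over the partition, and also the least envy for each fixed partition. By (2.1), each of these is a continuous function of the residues plus the optimal value of a linear program whose right-hand side is the residue vector. Such a value is piecewise linear and continuous on $\Delta_{n,k}$.

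The least average excess of a single lottery is thus continuous in the residues, and by (a) it equals $G(L\ell,\ell)$ at $r$. Vectors with distinct rational entries in $(0,1)$ are dense in $\Delta_{n,k}$, which proves (b). ∎

**Theorem 4.6.** *Suppose $\kappa=\min\{k,n-k\}\ge2$, and write $n=L\kappa+d$ with $0\le d<\kappa$. Then*
$$
G(L\kappa,\kappa)\le R(n,k)\le G(n,\kappa)<\frac{L^2}{L^2-1}\,G(L\kappa,\kappa).
$$
*If moreover $d\le\max\{1,\ \kappa/4,\ (1-2/L)\kappa\}$, then*
$$
R(n,k)=G(L\kappa,\kappa)=\binom\kappa2\frac{(L-1)\kappa}{L\kappa-1}.
$$
*Sampford rounding achieves both upper bounds. In particular, the exact formula holds whenever $4n/9\le k\le5n/9$, or $\kappa\mid n$, or $n\ge2\kappa^2$.*

*Proof.* For $k\le n/2$, the lower bound is Proposition 4.5(b) with $\ell=\kappa$ and $d$ zero residues. For $k>n/2$, complement the instances in that proposition. The strict inequality follows from $(L\kappa-1)/(n-1)\le L\kappa/n$ and $(n-\kappa)/n<L/(L+1)$.

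For the upper bounds, assume $k=\kappa$. Apply Proposition 4.3 to an envy-minimizing lottery, and then move every party of residue zero into its own block. It now suffices to bound $\operatorname{Env}(p^r)$ on instances that have an envy-free lottery $p$ and blocks of size at most $k$.

Proposition 3.3(a) gives the bound $G(n,k)$. With $n_0=Lk$, condition (3.4) holds if $d\le1$. It also holds if $d\le(1-2/L)k$, because then $(k-d)(Lk-1)\ge2k(k-1/L)$. Proposition 3.4 settles these cases.

The only remaining case is $L=2$ and $1\le d\le k/4$. There are then at least three blocks. Sort them so that $m_1\ge m_2\ge\cdots$, and let $s=n-m_1-m_2$.

*Case 1: $s>k/3$.* Put $x_b=m_b/k$. We claim that $\sum_bx_b(1-x_b)\ge1/4$. Since $\sum_bx_b\le9/4$ and $\sum_{b\ge3}x_b>1/3$, we have $x_2<23/24$ and
$$
\sum_{b\ge3}x_b(1-x_b)\ge\max\{1/3,x_3\}\,(1-x_3).
$$

- If $x_3\le1/4$, the right side is at least $1/4$.
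- If $1/4<x_3\le2/3$, the right side is at least $2/9$, and $x_2(1-x_2)\ge23/576>1/36$.
- If $x_3>2/3$, then $x_2$ and $x_3$ both lie in $[2/3,5/6]$, and each contributes at least $5/36$.

This proves the claim. Hence $\sum_bm_b(k-m_b)\ge k^2/4\ge(k-1)d$, and Proposition 3.3(b) gives $\operatorname{Env}(p^r)\le G(2k,k)$.

*Case 2: $s\le k/3$.* Let $Q=k-K_1-K_2$, so that $0\le Q\le k/3$. For $b\ge3$, we use
$$
\operatorname{Var}_pK_b-\operatorname{Var}_{p^r}K_b=\mathbb E_p[K_b(K_b-1)]-\mathbb E_{p^r}[K_b(K_b-1)]\le\mathbb E_p[K_b(K_b-1)].
$$
These bounds sum to at most $\mathbb E_p[Q(Q-1)]$. For $b=1,2$, we use Lemma 4.4, noting that
$$
K_1(k-K_1)+K_2(k-K_2)\ge Q(k-Q).
$$
Lemma 2.1 then gives
$$
2\operatorname{Env}(p^r)\le2G(2k,k)+\mathbb E_p\big[Q\,\big(Q-1-\psi(k-Q)\big)\big].
$$
The expectation is nonpositive, since $\psi(k-Q)\ge2\psi k/3\ge(k-1)/3\ge Q-1$. ∎

Maximizing over $k$ gives our main result.

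**Theorem 4.7.** *For every $n\ge2$, the following hold.*

*(i) There is a distribution over $n$-party instances, each admitting an envy-free lottery, on which every oblivious rule has expected envy exactly $\Gamma_n$.*

*(ii) On every $n$-party instance, Sampford rounding has excess at most $\Gamma_n$.*

*(iii) No oblivious rule has worst-case excess below $\Gamma_n$, even on instances with distinct standard quotas.*

*Proof.* Parts (i) and (iii) follow from Proposition 4.5 with $L=2$ and $\ell=h$, adding one party of residue zero if $n$ is odd.

For (ii), the excess is zero when $\kappa\le1$. If $\kappa=h\ge2$, then Theorem 4.6 applies with $L=2$ and $d\le1$, and bounds the excess by $G(2h,h)=\Gamma_n$.

Finally, suppose $2\le\kappa\le h-1$. The function $G(n,\kappa)$ is nondecreasing in $n$, and is nondecreasing in $\kappa$ for $1\le\kappa\le n/2$. So the excess is at most
$$
G(2h+1,h-1)=\frac{(h-1)(h^2-4)}{4h}\le\frac{h(h-1)}4\le\Gamma_n . \qquad∎
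$$

By Lemma 2.1, no lottery has excess above $n^2/16$. For even $n$, the best oblivious rule thus improves on this universal guarantee by exactly the factor $(n-2)/(n-1)$.

## 5 Distinct Standard Quotas

The instances in Theorem 4.7(i) contain ties, and the perturbed instances in part (iii) need not admit an envy-free lottery. We now require distinct quotas and an envy-free lottery together, as in [9]. All residues in this section are below $1$.

**Theorem 5.1.** *Consider the class of $n$-party instances that have distinct standard quotas and admit an envy-free lottery.*

*(i) For every $n\ge2$ and $\varepsilon\in(0,1)$, there is a distribution over this class on which every oblivious rule has expected envy at least $(1-\varepsilon)\,h(h-1)/4$.*

*(ii) For every even $n$, some oblivious rule has expected envy at most $h(h-1)/4=n(n-2)/16$ on every instance in this class.*

*Proof of (i).* Choose rationals $0<\varepsilon_1<\dots<\varepsilon_h\le\varepsilon/4$. Create $h$ couples, the $j$th having residues $1/2-\varepsilon_j$ and $1/2+\varepsilon_j$. Independently for each couple, toss a fair coin to give one member lower quota $1$ and the other lower quota $2$. If $n$ is odd, add a party with standard quota $3$. All standard quotas are distinct.

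To obtain an envy-free lottery, draw $u$ uniformly from $[0,1]$. Select the parties of the first block with residue above $u$, and those of the second block with residue above $1-u$. Almost surely this selects one member of each couple. It has the correct marginals and creates no envy.

An oblivious rule uses the same lottery for all outcomes of the coins. Among the $2h$ parties in couples, there are $2h(h-1)$ pairs that are not couples. Each such pair shares a block with probability $1/2$, and its residues differ by at most $\varepsilon/2$. By (2.2), the values $\theta_{ij}$ of these pairs sum to at least $h^2-h$. By (2.1), the expected envy is at least
$$
\frac14\Big(h^2-h-2h(h-1)\cdot\frac\varepsilon2\Big)=(1-\varepsilon)\frac{h(h-1)}4 . \qquad∎
$$

*Proof of (ii).* The lottery is unique when $n=2$, so assume $h\ge2$. Call $r$ *paired* if all residues are positive, each value occurs at most twice, and the values $x$ and $1-x$ occur equally often for every $x$.

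If $r$ is not paired, our rule uses Sampford rounding. If $r$ is paired, then for each value $x\le1/2$ that occurs, we form a *group* from the parties with residue in $\{x,1-x\}$. Each group has size two or four. We round the groups independently, as follows.

- In a group of size two, select exactly one party, with probabilities given by the residues.
- In a group of size four, select both parties of residue $1-x$ with probability $1-2x$. Otherwise, select one party of each residue, uniformly and independently.

This is a lottery for $r$. Parties in different groups, with $r_i\le r_j$, have $e_{ij}=r_i(1-r_j)\le1/4$. Parties with different residues in a group of size four have $e_{ij}=x/2\le1/4$. The two members of a group of size two have $e_{ij}\le1/2$. Parties with equal residues never share a block, since the quotas are distinct.

Now fix an instance in the class, and move its parties of residue zero into singleton blocks. Under an envy-free lottery, the selection events within a block are nested. A block of positive residues is therefore selected entirely with positive probability, and omitted entirely with positive probability. Its size is thus at most $\min\{k,n-k\}\le h$.

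*Case 1: there are exactly two blocks.* Both have size $h$, all residues are positive, and $k=h$. Under the envy-free lottery, the $j$th largest residue in block $b$ is $\Pr(K_b\ge j)$. Since $K_1+K_2=h$,
$$
\Pr(K_2\ge h+1-j)=1-\Pr(K_1\ge j).
$$
So the residues of the second block are the complements of those of the first. It follows that $r$ is paired, and that each group of size two is split between the blocks. Our rule therefore has envy at most $2\binom h2/4=h(h-1)/4$.

*Case 2: there are at least three blocks.* At least two blocks have size below $h$, so
$$
\sum_bm_b(h-m_b)\ge2(h-1). \tag{5.1}
$$
If $r$ is not paired, Proposition 3.3(b) with $\ell=h$ and $d=1$ bounds the envy by $h(h-1)/4$.

If $r$ is paired, block $b$ contains at most $\lfloor m_b/2\rfloor$ groups of size two. Four times the envy is then at most the integer
$$
\sum_b\Big(\binom{m_b}2+\Big\lfloor\frac{m_b}2\Big\rfloor\Big)\le\frac12\sum_bm_b^2=h^2-\frac12\sum_bm_b(h-m_b)\le h(h-1)+1 .
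$$
Equality throughout would require every block size to be even and (5.1) to be tight. Tightness forces exactly two blocks to be smaller than $h$, each of size $1$ or $h-1$. A third block then has size $h$, so the sizes cannot all be even. Hence the integer is at most $h(h-1)$, as required. ∎

**Remark 5.2.** Part (ii) does not extend to all odd $n$. For $n=5$ and small $\varepsilon>0$, take the residues
$$
\tfrac12+\varepsilon,\quad\tfrac12,\quad\tfrac12-\varepsilon,\quad\tfrac12-2\varepsilon,\quad2\varepsilon.
$$
Make party $5$ a singleton, and split the others into blocks $\{a,a'\}$ and $\{b,b'\}$ with $r_a>r_{a'}$ and $r_b>r_{b'}$. For each of the three possible splits, the following probabilities are nonnegative and define an envy-free lottery.

| Selected set | $\{a,a'\}$ | $\{b,b'\}$ | $\{a,b\}$ | $\{a,5\}$ | $\{b,5\}$ |
|---|---|---|---|---|---|
| Probability | $r_{a'}$ | $r_{b'}$ | $r_a+r_b-1$ | $1-r_{a'}-r_b$ | $1-r_a-r_{b'}$ |

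By (2.1) and (2.2), every oblivious rule has average envy $2/3-2\varepsilon$ over the three splits. This tends to $\Gamma_5=2/3$, whereas $h(h-1)/4=1/2$.

## 6 Conclusion

Ignoring lower quotas costs exactly $\Gamma_n$ envious pairs in the worst case, and Sampford rounding never pays more. This adds worst-case optimality among oblivious rules to its known monotonicity properties. Its advantage over an arbitrary lottery is only of order $n$, so any improvement in the leading term requires a rule that reads the lower quotas, such as those of [9].

Two refinements remain open. First, outside the range of Theorem 4.6 we determine $R(n,k)$ only within a factor of $L^2/(L^2-1)\le4/3$. The exact formula cannot hold everywhere: Proposition 4.5(b), with one residue equal to $0$ and one equal to $1$, gives $R(3k-1,k)\ge G(3k-3,k-1)\sim k^2/3$, while $G(2k,k)\sim k^2/4$. Second, for odd $n\ge7$, we know only that the optimal envy in the class of Theorem 5.1 lies between $h(h-1)/4$ and $\Gamma_n$. These bounds differ by less than $n/16$.

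## References

[1] H. Aziz, S. Mackenzie, and M. Suzuki. Sampford apportionment satisfies threshold monotonicity. arXiv:2609.27956, 2026.

[2] M. L. Balinski and H. P. Young. *Fair Representation: Meeting the Ideal of One Man, One Vote*. 2nd ed., Brookings Institution Press, 2001.

[3] R. E. Burkard, B. Klinz, and R. Rudolf. Perspectives of Monge properties in optimization. *Discrete Applied Mathematics*, 70:95–161, 1996.

[4] T. Cesari and R. Colomboni. Sharp normalized covariance bounds and constant-stretch correlated sampling on the hypersimplex. arXiv:2607.13990, 2026.

[5] J. Correa, P. Gölz, U. Schmidt-Kraepelin, J. Tucker-Foltz, and V. Verdugo. Monotone randomized apportionment. *Operations Research*, 2026. arXiv:2405.03687.

[6] P. Gölz, D. Peters, and A. D. Procaccia. In this apportionment lottery, the house always wins. *Operations Research*, 74(1):390–407, 2026.

[7] G. Grimmett. Stochastic apportionment. *American Mathematical Monthly*, 111(4):299–307, 2004.

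[8] J. Hájek. *Sampling from a Finite Population*. Marcel Dekker, 1981.

[9] F. La Commare, J. Tucker-Foltz, and V. Verdugo. Envy-free randomized apportionment. arXiv:2610.24217, 2026.

[10] A. W. Marshall, I. Olkin, and B. C. Arnold. *Inequalities: Theory of Majorization and Its Applications*. 2nd ed., Springer, 2011.

[11] M. R. Sampford. On sampling without replacement with unequal probabilities of selection. *Biometrika*, 54:499–513, 1967.

[12] M. Szegedy and M. Thorup. On the variance of subset sum estimation. arXiv:cs/0702029, 2007.
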